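\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}

\begin{document}

\title{Achieving DNA Labeling Capacity with Few Labels:\\ A Short Proof through Longest Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{DNA labeling}, a sequence is observed only through the occurrences of some chosen patterns, called \emph{labels}. Hofmeister, Gruica, Hanania, Bitar and Yaakobi proved that a vanishing fraction of all patterns of length $d+1$ suffices for full capacity as $d\to\infty$. In graph terms, the $d$-dimensional de Bruijn graph has a path unique subgraph containing almost all of its edges. We give a short proof of this theorem: remove each edge that begins or ends with a longest run of zeros, and count the removed edges by one injection. The proof has no parameter to tune and uses no probabilistic estimate or outside result. It also shows that removing a fraction of at most $9/(d+3)$ is enough over every alphabet, which is optimal up to a constant factor.
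\end{abstract}

\section{Introduction}

A DNA molecule can be studied by attaching fluorescent markers to certain short patterns and imaging the result. In the model of Hanania et al.~\cite{hanania}, the image tells which label, if any, starts at each position. For instance, with $CG$ as label $1$ and $GA$ as label $2$, the molecule $ACGATCG$ is seen as $0120010$. The exponential growth rate of the number of possible images is the \emph{labeling capacity}. Over $q$ symbols it is at most $\log_2 q$.

Hofmeister et al.~\cite{source} asked how few labels of length $d+1$ can attain this maximum. They showed that the answer is $q^{d+1}-\gamma(q,d)$, where $\gamma(q,d)$ is the largest number of edges in a path unique subgraph of the de Bruijn graph $\mB_{q,d}$. Their main asymptotic result is the following.

\begin{theorem}[{\cite[Theorem 6]{source}}]\label{thm:main}
For every fixed $q$,
\[
\lim_{d\to\infty}\frac{\gamma(q,d)}{q^{d+1}}=1 .
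\]
\end{theorem}

Two proofs appear in~\cite{source}. The first quotes a hitting set of Zheng, Kingsford and Mar\c{c}ais~\cite{zkm-lower}, whose size is bounded there by an eigenvalue analysis. It gives the rate $O(\log d/d)$. The second quotes Mykkeltveit's theorem on decycling sets~\cite{mykkeltveit} and then extends these sets to higher dimensions. More recently, Cao, Wei and Zhang~\cite{cwz} improved the bounds in the opposite regime, where $d$ is fixed and $q\to\infty$.

This paper proves Theorem~\ref{thm:main} directly. The rule for removing edges is a variant of the one defining closed syncmers~\cite{edgar}. The simplification is in the count: after two symbols are added, the removed edges of each of the two types can be read off from any of their rotations.

Section~\ref{sec:prelims} fixes the notation, and Section~\ref{sec:construction} contains the whole proof. Section~\ref{sec:uniform}, which is not needed for Theorem~\ref{thm:main}, makes the bound independent of $q$ and shows that its order is optimal. Section~\ref{sec:connections} credits the related work and compares the proofs, and Section~\ref{sec:conclusion} concludes.

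\section{Definitions and Preliminaries}\label{sec:prelims}

Let $d\ge1$ and $\Sigma_q=\{0,1,\dots,q-1\}$. We assume $q\ge2$, since for $q=1$ the graph below is a single loop and Theorem~\ref{thm:main} is trivial. Substrings are contiguous, $|\bm x|$ is the length of $\bm x$, and $0^r$ is a string of $r$ zeros. The $i$th \emph{rotation} of $\bm x$, for $0\le i<|\bm x|$, moves the first $i$ symbols to the end.

\begin{definition}[de Bruijn graph]
The directed graph $\mB_{q,d}$ has vertex set $\Sigma_q^d$ and edge set $\Sigma_q^{d+1}$. The edge $x_1\cdots x_{d+1}$ leads from $x_1\cdots x_d$ to $x_2\cdots x_{d+1}$.
\end{definition}

Thus a walk of length $k$ is a string of $d+k$ symbols. Its edges are its substrings of length $d+1$, and its endpoints are its first $d$ and its last $d$ symbols.

\begin{definition}[Path unique graph]
A directed graph is \emph{path unique} if no two distinct walks have the same start, the same end and the same length. We write $\gamma(q,d)$ for the maximum number of edges in a path unique subgraph of $\mB_{q,d}$.
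\end{definition}

\begin{definition}[Longest run]
For a string $\bm x$, let $r(\bm x)$ be the largest $r\ge0$ such that $0^r$ is a substring of $\bm x$. We say that $\bm x$ \emph{begins (ends) with a longest run} if $0^{r(\bm x)}$ is a prefix (suffix) of $\bm x$.
\end{definition}

Ties are allowed, and a string without zeros both begins and ends with a longest run.

\section{Construction of a Path Unique Subgraph of $\mB_{q,d}$}\label{sec:construction}

\begin{construction}\label{constr}
Let $\mG_{q,d}$ be obtained from $\mB_{q,d}$ by removing every edge that begins or ends with a longest run.
\end{construction}

\begin{lemma}\label{lem:count}
At most $2q^{d+3}/(d+3)$ edges are removed.
\end{lemma}

\begin{proof}
Let $\mP$ be the set of edges that begin with a longest run. For $\bm x\in\mP$, write $0\bm x1$ around a circle. The added $0$ makes the initial run strictly longer than all others, and the added $1$ separates it from the end of $\bm x$. So the circle has a unique longest run of zeros, and this run starts at the added $0$. Hence the $i$th rotation of $0\bm x1$ determines both $i$ and $\bm x$, which gives
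\[
(d+3)\,|\mP|\le q^{d+3}.
\]
The edges that end with a longest run are the reversals of those in $\mP$.
\end{proof}

\begin{example}
Let $d=5$ and $\bm x=001100$, so that $0\bm x1=00011001$. Suppose we are given the rotation $01100100$. Read cyclically, its longest run consists of its last two symbols and its first. Reading from the start of this run returns $00011001$, and hence $\bm x$.
\end{example}

\begin{theorem}\label{thm:construction}
The graph $\mG_{q,d}$ is path unique. Consequently,
\[
1-\frac{2q^2}{d+3}\le\frac{\gamma(q,d)}{q^{d+1}}\le1 .
\]
\end{theorem}

\begin{proof}
A walk of length at most $d$ has at most $2d$ symbols, so its endpoints determine it. It therefore suffices to show that every walk $\bm w\in\Sigma_q^{2d+1}$ of length $d+1$ uses a removed edge.

Write $\bm w=\bm u\,0^r\bm v$ with $r=r(\bm w)$. One of $\bm u,\bm v$ has at most $d$ symbols, and by reversal symmetry we may assume it is $\bm u$. Then $0^r\bm v$ has at least $d+1$ symbols, and the first $d+1$ of them form an edge of $\bm w$. This edge is either all zeros, or it begins with $0^r$ and contains no longer run. In both cases it was removed. The bound now follows from Lemma~\ref{lem:count}.
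\end{proof}

Letting $d\to\infty$ proves Theorem~\ref{thm:main}.

\section{Bounds on $\gamma(q,d)$ for All Alphabet Sizes}\label{sec:uniform}

The factor $q^2$ in Theorem~\ref{thm:construction} disappears if half of the symbols play the role of zero. For the converse bound we use the walk count of~\cite[Theorem 5]{source} in a cruder form.

\begin{theorem}\label{thm:uniform}
For all $q\ge2$ and $d\ge1$,
\[
\frac{1-1/q}{d+1}\le 1-\frac{\gamma(q,d)}{q^{d+1}}\le\frac{9}{d+3}.
\]
\end{theorem}

\begin{proof}
For the right inequality, use runs of even symbols instead of runs of zeros in Construction~\ref{constr}. Path uniqueness follows exactly as in Theorem~\ref{thm:construction}. In Lemma~\ref{lem:count}, replace $0\bm x1$ by $a\bm xb$, where $a$ is any even symbol and $b$ is any odd symbol. On the circle, the unique longest run of even symbols starts at $a$. So the $i$th rotation of $a\bm xb$ determines $i$, $a$, $\bm x$ and $b$. There are $\lfloor q^2/4\rfloor\ge 2q^2/9$ pairs $(a,b)$, whence
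\[
\tfrac29\,q^2(d+3)\,|\mP|\le q^{d+3}.
\]
Thus at most $2|\mP|\le 9q^{d+1}/(d+3)$ edges are removed.

For the left inequality, consider the $q^{2d+1}$ walks of length $d+1$ in $\mB_{q,d}$. A path unique subgraph keeps at most $q^{2d}$ of them, one for each ordered pair of vertices. Each edge lies on at most $(d+1)q^d$ of them. So at least $(q^{2d+1}-q^{2d})/((d+1)q^d)$ edges are missing from the subgraph.
\end{proof}

Let $s(q,m)$ be the least number of labels of length $m$ with labeling capacity $\log_2q$. By~\cite[Corollary 1]{source}, $s(q,d+1)=q^{d+1}-\gamma(q,d)$. We use this identity only to restate Theorem~\ref{thm:uniform} in terms of labels.

\begin{corollary}
For all $q\ge2$ and $m\ge2$,
\[
\frac{q^m}{2m}\le s(q,m)\le\frac{9q^m}{m+2}.
\]
\end{corollary}

\section{Connections to Universal Hitting Sets and Earlier Proofs}\label{sec:connections}

The edges removed in Construction~\ref{constr} form a \emph{universal hitting set}: every string of length $2d+1$ contains one of them. That such a set leaves a path unique graph was observed in~\cite[Claim 5]{source}.

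\subsection{Forbidden Words}

The closest earlier proof uses the set of Zheng, Kingsford and Mar\c{c}ais~\cite{zkm-lower}, from which we take the idea of using runs of zeros as markers. They fix a length $r$ and remove the strings that begin with $0^r$ or do not contain $0^r$. The second family is counted with an automaton and the eigenvalues of its transition matrix.

If only the limit is wanted, their analysis can be shortened. Cutting an edge into disjoint blocks of length $r$ bounds the removed fraction by
\[
q^{-r}+(1-q^{-r})^{\lfloor (d+1)/r\rfloor}.
\]
This is the shortest argument we can extract from earlier work. It still needs the parameter $r$, a separate estimate for each family, and a choice of $r$ growing with $d$ (or an iterated limit). It yields only $O(\log^2d/d)$. In Construction~\ref{constr} each string supplies its own $r$. The two families are then mirror images, and one injection bounds both with the optimal order.

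\subsection{Syncmers and Rotations}

A closed syncmer~\cite{edgar} is a string whose smallest substring of a prescribed length comes first or last. The proof of Theorem~\ref{thm:construction} is the standard argument that such strings occur in every long enough window, applied to longest runs. The same sets arise as charged contexts of minimizers. For a random order on substrings of logarithmic length, the analysis in~\cite{zkm-improved} gives relative size $(2+o(1))/d$, after bounding the probability that two of the substrings coincide. The order $1/d$ is therefore already implicit in that literature, with a better constant than ours. A related parameter-free rule, based on extremal suffixes, is evaluated experimentally in~\cite{sus}.

Counting by rotations is classical. Indeed, $0\bm x1$ is a Lyndon word, and Lemma~\ref{lem:count} reproves in this case the bound $q^n/n$ on the number of Lyndon words of length $n$; see~\cite{lothaire}. For $q=2$, the set $\mP$ corresponds to the compositions of $d+2$ in which no part exceeds the first, a known family~\cite{oeis}.

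Cao, Wei and Zhang~\cite{cwz} also count rotation classes, marking each by its largest symbol, to prove $\lim_{q\to\infty}\gamma(q,d)/q^{d+1}\ge(d-1)/(d+1)$. Their count uses edges with $d+1$ distinct symbols, which do not exist when $q\le d$, so it does not give Theorem~\ref{thm:main}. Over a fixed alphabet the difficulty is ties, and the two added symbols in Lemma~\ref{lem:count} remove it. Table~\ref{tab:compare} summarizes the arguments.

\begin{table}[ht]
\centering
\caption{Routes to Theorem~\ref{thm:main} for fixed $q$.}
\label{tab:compare}
\begin{tabular}{llll}
\toprule
Removed set & Auxiliary choice & Counting tool & Removed fraction\\
\midrule
Extended decycling set \cite{source} & base dimension & Mykkeltveit's theorem & $o(1)$\\
Forbidden word \cite{source,zkm-lower} & run length & eigenvalue analysis & $O(\log d/d)$\\
Forbidden word, shortened & run length & two estimates, balanced & $O(\log^2 d/d)$\\
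Random minimizer \cite{zkm-improved} & substring length, order & averaging, collision bound & $(2+o(1))/d$\\
Construction~\ref{constr} & none & one injection & at most $2q^2/(d+3)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Removing the edges that begin or end with a longest run makes $\mB_{q,d}$ path unique, and a rotation count shows that these edges are a vanishing fraction of all edges. This proves Theorem~\ref{thm:main} and gives $s(q,m)=\Theta(q^m/m)$ with absolute constants. The construction is not competitive in small dimensions: $\mG_{2,3}$ has $3$ edges, whereas $\gamma(2,3)=11$~\cite{source}. It also leaves open the best constant in front of $q^m/m$.

\end{document}
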